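\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\uL}{\hat{u}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\tO}{\widetilde{\cal O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Fine-Grained Chaos in $AdS_2$ Gravity to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haehl and Rozali argued from lowest-order perturbation theory that the maximally braided $2k$-point function of the Schwarzian theory grows for $k-1$ scrambling times $\uL_*$. We resum this correlator for every $k$, with an error that vanishes at weak coupling uniformly over any fixed number of scrambling times. When identical operators are inserted at equal real times, the result is a product of $k-1$ transfer operators which saturate separately. It is then not a function of the total duration of the experiment. The shortest duration at which it reaches order one is $r\,\uL_*$, where $r$ is the length of the longest monotone run of insertion times. We also find configurations in which the resummed correlator does depend on the total duration alone. There it decays at $(k-1)\,\uL_*$, with a profile given by the function ${}_kF_0$, while every correlator made from fewer of the same pairs remains factorized.
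\end{abstract}

\maketitle

\section{Introduction}

The out-of-time-order (OTO) four-point function of a black hole departs from its factorized value at the maximal exponential rate, and decays at the scrambling time $\uL_*$ \cite{SS,MSS}.\footnote{We set $\beta=2\pi$ and write complex times as $u=\delta+i\uL$, where $\uL$ is real time.} Haehl and Rozali \cite{HR,HR2} proposed that this is the first member of a hierarchy. They computed the lowest-order term of a ``maximally braided'' $2k$-point function $F_{2k}$ made from $k$ pairs of operators. For monotone insertion times with total duration $T$, this term is proportional to $e^{T-(k-1)\uL_*}$, which suggests a $k$-scrambling time $(k-1)\uL_*$. A lowest-order term cannot decide where the growth ends or what follows it.

In this letter we follow $F_{2k}$ through saturation, for all $k$ and all operator dimensions. We obtain three results:
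\begin{enumerate}
\item An explicit formula, \eqref{main}, holds for every real time ordering. Its error is bounded uniformly in the insertion times.
\item In the configurations of \cite{HR}, the growth in each time gap stops once that gap reaches $\uL_*$. Hence $F_{2k}$ can be negligible at $T=(k-1)\uL_*$, and long afterwards. We determine the scrambling time of each of the $2^{k-1}$ orderings of neighbouring pairs.
\item If the interior pairs are stretched in real time, the dependence on $T$ alone holds to all orders. The crossover at $(k-1)\uL_*$ is the closed form \eqref{Phi}. It disappears if any one pair is removed.
\end{enumerate}

The resummation for $k=2$ is due to Maldacena, Stanford and Yang \cite{MSY}, following \cite{SS2}. Haehl, Streicher and Zhao \cite{HSZ} resummed six-point functions (see also \cite{GKOS}). They found a decay at $2\uL_*$, which is the $k=3$ case of our third result and its motivation. Lam, Mertens, Turiaci and Verlinde \cite{LMTV} showed that exact Schwarzian $2k$-point amplitudes factorize semiclassically into two-body shock wave amplitudes. We follow their route, adding the uniform error estimate and the evaluation of a chain of arbitrary length. Penington and Tabor \cite{PT} describe all OTO correlators of two groups of operators separated by one scrambling time, whereas we need $k$ groups spread over $k-1$ scrambling times.

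\section{OTO Correlation Functions}

\subsection{Exact Backreaction in $AdS_2$}

We consider the Schwarzian action $-C\int du\,\{t,u\}$ with $C=\kappa^{-2}$, coupled to $k$ distinct fields $V_j$ of dimensions $\Delta_j>0$. A pair $V_j(u)V_j(u')$ inserts $[t'(u)t'(u')/(t(u)-t(u'))^2]^{\Delta_j}$ into the path integral and is drawn as a chord of the thermal circle. We define
\begin{equation}
\uL_*=\log(2/\kappa^2),\qquad a_j=2\Delta_j,\qquad (a)_n=\Gamma(a+n)/\Gamma(a).
\end{equation}

Our input is the exact solution of this theory \cite{MTV,LMTV,BMV,IPVW}. The chords cut the disk into regions. Region $r$ has a momentum $s_r>0$ and a complex boundary length $\beta_r$, and the correlator is
\begin{equation}\label{exact}
\cA=\frac1Z\int\prod_r ds_r\,\rho(s_r)\,e^{-\beta_rs_r^2/2C}\prod_{\rm endpoints}\gamma\prod_{\rm crossings}R,
\end{equation}
where $Z=\int ds\,\rho(s)\,e^{-\pi s^2/C}$ and\footnote{A sign $\pm$ inside a Gamma function denotes the product over both choices. The constant in $\rho$ varies in the literature. Ours is such that a chord with $\Delta\to0$ has no effect.}
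\begin{equation}
\rho(s)=\frac{s\sinh2\pi s}{\pi^2},\qquad
\gamma_\Delta(s,s')=\left[\frac{\Gamma(\Delta\pm is\pm is')}{(2C)^{2\Delta}\,\Gamma(2\Delta)}\right]^{1/2}.
\end{equation}
Let the momenta around a crossing be $s_0,m,e,m'$, with the chord $\Delta$ separating $s_0$ from $m$ and the chord $\Delta'$ separating $s_0$ from $m'$. Put $\omega=m-s_0$, $\omega'=m'-s_0$, $\nu=s_0+e-m-m'$ and $\xi=2\omega+2\omega'+\nu$. The crossing kernel is
\begin{align}
R&=\frac{|P|}{P}\int\frac{dv}{2\pi i}\,\Gamma(v)\Gamma(v-i\nu)\Gamma(v-2is_0)\Gamma(v+2is_0+i\xi)\,
\frac{\Gamma(\Delta-i\omega-v)\,\Gamma(\Delta'-i\omega'-v)}{\Gamma(\Delta+i\omega+v)\,\Gamma(\Delta'+i\omega'+v)},\label{R}\\
P&=\Gamma(\Delta-im\pm is_0)\,\Gamma(\Delta+im'\pm ie)\,\Gamma(\Delta'+im\pm ie)\,\Gamma(\Delta'-im'\pm is_0),\nonumber
\end{align}
with $0<\re v<\min(\Delta,\Delta')$. Closing the contour to the right gives the two ${}_4F_3$ series of the Wilson function, $R=|P|\,\mathbb W(s_0,e;\Delta+im',\Delta-im',\Delta'-im,\Delta'+im)$, which is Eq.~(1.31) of \cite{MTV}.

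\subsection{Maximally Braided Correlator}

The observable introduced in \cite{HR} is
\begin{equation}\label{Fdef}
F_{2k}=\frac{\big\langle V_1(u_1)\,[V_2(u_3),V_1(u_2)]\cdots[V_k(u_{2k-1}),V_{k-1}(u_{2k-2})]\,V_k(u_{2k})\big\rangle}{\prod_j\langle V_j(u_{2j-1})V_j(u_{2j})\rangle}.
\end{equation}
We write $G_{2k}$ for the same ratio without the commutator brackets. Its diagram is a chain in which each chord crosses the next. The numerator of \eqref{Fdef} equals $\sum_B(-1)^{k-1-|B|}\cA_B$, where $B\subset\{1,\dots,k-1\}$, and chords $i$ and $i+1$ cross in $\cA_B$ precisely when $i\in B$.

The useful combinations of times are
\begin{equation}
\ell_j=u_{2j-1}-u_{2j},\qquad \bar u_j=\tfrac12(u_{2j-1}+u_{2j}),\qquad \tau_i=u_{2i+1}-u_{2i},\qquad \uL_{2i}-\uL_{2i+1}=\sigma_it_i ,
\end{equation}
with gaps $t_i\ge0$ and signs $\sigma_i=\pm$. The total duration $T$ is the largest difference between two real insertion times. The Euclidean times are held fixed, with
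\begin{equation}\label{order}
\delta_1>\delta_3>\delta_2>\delta_5>\delta_4>\dots>\delta_{2k-1}>\delta_{2k-2}>\delta_{2k},\qquad \textstyle\sum_j\re\ell_j<2\pi .
\end{equation}

The diagram $\cA_B$ has an outer region that touches all chords, one region under chord $j$ alone, and for $i\in B$ one region under both chords $i$ and $i+1$. We write their momenta as $s_r=s_0+x_r$, where respectively
\begin{equation}\label{xr}
x_r=0,\qquad x_r=\omega_j,\qquad x_r=\omega_i+\omega_{i+1}+\nu_i .
\end{equation}
We set $\nu_i=0$ for $i\notin B$, including $i=0,k$. Then $\sum_r\beta_r=2\pi$ and $\sum_r\beta_rx_r=\sum_j\ell_j\omega_j+\sum_i\tau_i\nu_i$. Condition \eqref{order} makes every $\theta_r\equiv\re\beta_r$ positive.

\subsection{Example: Four-Point Function}

At weak coupling $s_0\approx C$, while the $x_r$ are of order one. The poles $v=0$ and $v=i\nu$ then dominate \eqref{R}, as in \cite{LMTV}:
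\begin{equation}\label{Rlim}
R\approx\frac{\pi}{s_0}\,e^{-2\pi s_0-\pi\xi/2}\,{\cal R},\qquad
{\cal R}=\sum_{\alpha=\pm}\Gamma(-i\alpha\nu)\,e^{-i\alpha\nu\uL_*}\left[\frac{\chi_\Delta(\omega+\nu)\,\chi_{\Delta'}(\omega'+\nu)}{\chi_\Delta(\omega)\,\chi_{\Delta'}(\omega')}\right]^\alpha ,
\end{equation}
where $\chi_\Delta(\omega)=\Gamma(\Delta+i\omega)/|\Gamma(\Delta+i\omega)|$. Time evolution supplies a phase $e^{i\sigma\nu t}$, which can cancel the rapid phase of the term $\alpha=\sigma$. The strength of crossing $i$ turns out to be
\begin{equation}\label{g}
g_i=\frac{\exp\left[i\sigma_i\left(\frac\pi2-\bar u_i+\bar u_{i+1}\right)-\uL_*\right]}{4\sin\frac{\ell_i}2\,\sin\frac{\ell_{i+1}}2}.
\end{equation}
Complex powers of such expressions are defined by the displayed exponent and the principal logarithms of the sines. For $k=2$, with $n=i\sigma\nu$, the limit is
\begin{equation}
G_4\to\int\frac{dn}{2\pi i}\,\Gamma(-n)\,g_1^{\,n}\,(a_1)_n(a_2)_n=g_1^{-a_1}\,U(a_1,1+a_1-a_2,1/g_1),
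\end{equation}
in agreement with \cite{MSY}.

\section{Higher-Point Correlators}

An interior chord takes part in two crossings. Its factor $(a_j)_n$ is replaced by
\begin{equation}\label{M}
M_j(n,n')=(a_j)_n\,(a_j)_{n'}\;{}_2F_1(-n,-n';a_j;c_j),\qquad c_j=e^{\frac i2(\sigma_{j-1}+\sigma_j)\ell_j},
\end{equation}
where $\sigma_0\equiv\sigma_1$ and $\sigma_k\equiv\sigma_{k-1}$. In appendix \ref{app:limit} we derive from \eqref{exact} that, for every $\eta<1$,
\begin{equation}\label{main}
\cA_B=\frac{\cG_B}{\prod_j\big(2\sin\frac{\ell_j}2\big)^{a_j}}+\cO\big(\kappa^\eta(1+T)\big),\qquad
\cG_B=\int\prod_{i\in B}\frac{dn_i}{2\pi i}\,\Gamma(-n_i)\,g_i^{\,n_i}\,\prod_{j=1}^kM_j(n_{j-1},n_j).
\end{equation}
Here $n_i=0$ for $i\notin B$, and the contours run upwards with $-\Delta_{\min}<\re n_i<0$. The constant in the error depends on $\eta$, $k$, the dimensions and the Euclidean times, but not on the real times.

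From now on $T$ is at most a fixed multiple of $\uL_*$. Let $\cG$ be $\cG_B$ with all crossings present, and let $\cF=\sum_B(-1)^{k-1-|B|}\cG_B$. The case $k=1$ of \eqref{main} controls the denominator of \eqref{Fdef}. Thus
\begin{equation}\label{norm}
G_{2k}=\cG+\cO({\cal E}),\qquad F_{2k}=\cF+\cO({\cal E}),\qquad {\cal E}=\kappa^\eta\,e^{\sum_j\Delta_j|\im\ell_j|},
\end{equation}
whenever ${\cal E}$ is small and the $\cG_B$ are bounded. Both conditions hold in all cases below.

Consider first the configurations of \cite{HR}, in which $\uL_{2j-1}=\uL_{2j}$. Then $|c_j|=1$ and $|g_i|\propto e^{t_i-\uL_*}$. Also $|\arg g_i|<\frac\pi2$, because \eqref{order} implies $0<\re(\bar u_i-\bar u_{i+1})<\pi$.

Associate with chord $j$ the space $L^2(\mu_j)$ of the probability measure $d\mu_j=x^{a_j-1}e^{-x}dx/\Gamma(a_j)$ on $x>0$. The Laguerre polynomials $L_l^{(a_j-1)}$ form an orthogonal basis, with squared norms $(a_j)_l/l!$ and $\int d\mu_j\,x^nL_l^{(a_j-1)}=(a_j)_n(-n)_l/l!$. Let $N$ multiply $L_l^{(a_j-1)}$ by $l$. Parseval's identity then reproduces the hypergeometric series in \eqref{M}:
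\begin{equation}
M_j(n,n')=\int d\mu_j\;x^n\,c_j^N\,x^{n'},\qquad \re n,\ \re n'>-\Delta_j .
\end{equation}
Each integral over $n_i$ can now be done using $\int\frac{dn}{2\pi i}\Gamma(-n)(gxy)^n=e^{-gxy}$, which converges in $L^2(\mu_i\times\mu_{i+1})$. A missing crossing has the kernel $1$ instead. The sum over $B$ therefore gives
\begin{equation}\label{transfer}
\cF=\langle1|\,D_1\,c_2^N\,D_2\cdots c_{k-1}^N\,D_{k-1}\,|1\rangle,\qquad
(D_if)(x)=\int d\mu_{i+1}(y)\,\big(e^{-g_ixy}-1\big)f(y),
\end{equation}
where $|1\rangle$ is the constant function. If the Euclidean separations are now sent to zero at fixed $|g_i|$, then $c_j\to1$ and
\begin{equation}\label{coincident}
\cF=\int\prod_{j=1}^kd\mu_j(x_j)\prod_{i=1}^{k-1}\big(e^{-g_ix_ix_{i+1}}-1\big),\qquad g_i=\frac{i\sigma_i\,\kappa^2e^{t_i}}{2\,\ell_i\,\ell_{i+1}} .
\end{equation}

For small $g_i$, the kernel of $D_i$ is $-g_ixy$ up to $\cO(|g_i|^2)$ in norm. Since $M_j(1,1)=a_j(a_j+c_j)$,
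\begin{equation}\label{leading}
\cF=\prod_{i=1}^{k-1}(-g_i)\,\Big[a_1a_k\prod_{j=2}^{k-1}a_j(a_j+c_j)+\cO\big(\max_i|g_i|\big)\Big].
\end{equation}
For $\Delta_j=1$ and $c_j=1$ the coefficient is $4\cdot6^{k-2}$. This reproduces the numbers $4$, $24$ and $144$ obtained from soft mode diagrams in \cite{HR}.

\section{Lorentzian Times}

\subsection{Time Scales of the Different Orderings}

We continue with $\uL_{2j-1}=\uL_{2j}$ and fixed Euclidean times. The operators $c_j^N$ are unitary. Since $|e^{-gxy}-1|\le\min(2,|g|xy)$, the Hilbert--Schmidt norms of the $D_i$ give
\begin{equation}\label{bound}
|F_{2k}|\le\prod_{i=1}^{k-1}\min\Big(2,\ \sqrt{(a_i)_2\,(a_{i+1})_2}\;|g_i|\Big)+\cO(\kappa^\eta).
\end{equation}
For $t_i-\uL_*\to\infty$, the kernel $e^{-g_ixy}$ tends to zero in $L^2$, so $D_i\to-|1\rangle\langle1|$ in norm. In this limit $\cF$ becomes minus the product of the values of $\cF$ for the two pieces of the chain, where a single chord counts as $1$. It no longer depends on $t_i$.

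A long gap therefore cannot make up for a short one. For example, take $k=3$ with $t_1=\frac12\uL_*$ and $t_2=\frac32\uL_*$. The lowest-order term is of order one, but \eqref{bound} gives $F_6=\cO(\kappa^\eta)$. The law $F_{2k}\sim e^{T-(k-1)\uL_*}$ requires every gap to be below $\uL_*$.

Now fix the signs $\sigma_i$, and let $r$ be the length of their longest run of equal values. The gaps in this run add up to at most $T$. Bounding the other factors in \eqref{bound} by $2$, we get
\begin{equation}
|F_{2k}|\le{\rm const}\cdot e^{T-r\uL_*}+\cO(\kappa^\eta).
\end{equation}
This time scale is attained. Let $H_j$ be the largest number of consecutive steps along the chain that start at pair $j$ and each lead to an earlier pair. Then $0\le H_j\le r$ and $\sigma_i(H_i-H_{i+1})\ge1$. Insert pair $j$ at time $H_j(\uL_*+b)$. Every gap is at least $\uL_*+b$, so for a large constant $b$ the correlator is close to $(-1)^{k-1}$, while $T=r(\uL_*+b)$. The shortest duration at which $F_{2k}$ is of order one is thus
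\begin{equation}\label{run}
\uL_*^{(\sigma)}=r\,\uL_*+\cO(1).
\end{equation}

For monotone times $r=k-1$. The $k$-scrambling time of \cite{HR} is then a sharp lower bound, reached only when all gaps equal $\uL_*+\cO(1)$. Reversing the first gap gives $(k-2)\uL_*$ for $k\ge3$. This scale was suggested in \cite{HR}, but we see that the reversed gap must itself last a scrambling time. Alternating signs give $\uL_*$ for every $k$.

\subsection{The Crossover at the $k$-Scrambling Time}
\label{sec:stretch}

In \eqref{run}, $F_{2k}$ becomes large only when all its neighbouring four-point functions are already scrambling. We now construct configurations in which none of them is.

Keep the end pairs at equal times, with $T=\uL_1-\uL_{2k}=(k-1)\uL_*+\cO(1)$. Stretch each interior pair, $2\le j\le k-1$, according to
\begin{equation}\label{stretch}
\uL_{2j}=\uL_1-(j-1)\uL_*+w_j^+,\qquad \uL_{2j-1}=\uL_1-(j-1)\uL_*-w_j^- .
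\end{equation}
The $w_j^\pm$ are arbitrary numbers in $[w,\lambda w]$, where $w$ is large and $\lambda\ge1$ is fixed. They may grow in proportion to $\uL_*$, provided that $w_j^\pm\le\frac12\uL_*$ and $\sum_j\Delta_j(w_j^++w_j^-)\le\frac14\uL_*$. Then all $\sigma_i=+$, and we can take ${\cal E}=\cO(\kappa^{1/3})$ in \eqref{norm}.

In appendix \ref{app:stretch} we show that, up to errors $\cO(e^{-\epsilon w}+\kappa^{1/3})$ with a constant $\epsilon>0$,
\begin{equation}\label{Phi}
G_{2k}=1+F_{2k}=\Phi_k(z)\equiv\int\frac{dn}{2\pi i}\,\Gamma(-n)\,z^n\prod_{j=1}^k(2\Delta_j)_n ,\qquad
z=\frac{\exp\left[T-(k-1)\uL_*+i\varphi\right]}{4\sin\frac{\ell_1}2\,\sin\frac{\ell_k}2},
\end{equation}
where $\varphi=\frac\pi2(k-1)-\re(\bar u_1-\bar u_k)$ and $-\Delta_{\min}<\re n<0$. To the same accuracy, \emph{the normalized correlator obtained from $G_{2k}$ by deleting one or more pairs equals $1$.}

The integral converges for $|\arg z|<\frac\pi2(k+1)$, which covers every allowed $\varphi$. It is a Meijer $G$-function. Moving the contour to the right gives the asymptotic series
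\begin{equation}
\Phi_k(z)\sim{}_kF_0(2\Delta_1,\dots,2\Delta_k;;-z)=1-z\prod_j2\Delta_j+\dots
\end{equation}
Moving it to the left gives $\Phi_k=\cO(|z|^{-p})$ at large $|z|$, for every $p<2\Delta_{\min}$. So $F_{2k}$ grows as $e^{T-(k-1)\uL_*}$, with Lyapunov exponent $2\pi/\beta$, and then saturates at $-1$. For $|\arg z|\le\frac\pi2$ we can also write
\begin{equation}
\Phi_k(z)=\int\prod_jd\mu_j(x_j)\;e^{-z\,x_1x_2\cdots x_k}.
\end{equation}
The $k-1$ two-body couplings of \eqref{coincident} have been replaced by one $k$-body coupling.

Both the real and the Euclidean times of the interior operators have dropped out of \eqref{Phi}. The result is also symmetric in the $k$ dimensions, although the chain is not. For $k=3$, closing the contour to the left gives the three ${}_1F_2$ functions found in \cite{HSZ}, whose variable $z^2$ is our $z$.

\section{Discussion}

The hierarchy of times $(k-1)\uL_*$ survives resummation in two forms. For pairs at equal times it is the earliest time at which $k-1$ consecutive two-body processes can all be strong, and it is one case of \eqref{run}. For stretched pairs it is the location of a crossover that involves all $k$ pairs and is invisible to any smaller set of them. The second form gives a precise sense in which each $2k$-point function is more fine-grained than the preceding ones.

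These statements concern the Schwarzian theory on the disk, at fixed $k$, dimensions and Euclidean separations. Our error bound is additive, so it does not resolve $F_{2k}$ where that is smaller than $\kappa$. The upper limits on $w_j^\pm$ are sufficient for our estimates, and we have not shown that they are necessary. The inequality \eqref{bound} is a property of this theory. We have not shown that it holds for general quantum systems in the manner of \cite{MSS}.

It would be interesting to obtain \eqref{transfer} from an extension of the algebra of \cite{PT} to $k$ groups of operators, and to find the analogue of \eqref{Phi} when chaos is not maximal.

\appendix

\section{The Weak Coupling Limit}
\label{app:limit}

We derive \eqref{main}, using only $\theta_r\ge\theta>0$. The symbol $\tO$ hides constants and powers of $\log C$, and ``poly'' denotes a polynomial bound. We use Stirling's formula in two forms:
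\begin{equation}\label{stirling}
|\Gamma(x+iy)|^{\pm1}\le{\rm const}\,(1+|y|)^{\pm(x-\frac12)}e^{\mp\frac\pi2|y|},\qquad
\Gamma(v+iY)=\Gamma(iY)\,(iY)^v\Big[1+\cO\Big(\frac{1+|v|^2}{|Y|}\Big)\Big].
\end{equation}
The first holds for bounded $x$, away from poles. The second holds for real $Y$ with $|Y|\gg1+|v|^2$.

\emph{1. A global bound.} The momentum changes by $p_j=\omega_j+\nu_{j-1}$ and $-q_j$, with $q_j=\omega_j+\nu_j$, at the two ends of chord $j$. In \eqref{R} put $y=\im v$ and use $|y-2s_0|+|y+2s_0+\xi|\ge4s_0+\xi$. For all momenta this gives
\begin{equation}
|R|\le{\rm poly}\cdot e^{-2\pi s_0-\frac\pi2\xi-\frac\pi2|\nu|},\qquad
\gamma_\Delta(s,s')\le{\rm poly}\cdot e^{-\frac\pi2(s+s')-\frac\pi2|s-s'|},\qquad \rho(s)\le s\,e^{2\pi s}.
\end{equation}
There are $1+k+|B|$ regions, and each region except the outer one meets two endpoints. Hence $|\prod\rho\prod\gamma\prod R|\le{\rm poly}\cdot e^{2\pi s_0+L}$, where
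\begin{align}
L&=\pi\sum_j\omega_j+\frac\pi2\sum_i(\nu_i-|\nu_i|)-\frac\pi2\sum_j(|p_j|+|q_j|)\nonumber\\
&=\pi\sum_j\big[\min(0,p_j)+\min(0,q_j)\big]+\pi\sum_i\min(0,-\nu_i).
\end{align}
Thus $L/\pi$ is at most the sum of any subset of the numbers $p_j,q_j,-\nu_i$. By \eqref{xr} each $2x_r$ is such a sum, since
\begin{equation}
2\omega_j=p_j+q_j-\nu_{j-1}-\nu_j,\qquad
2(\omega_i+\omega_{i+1}+\nu_i)=p_i+q_i+p_{i+1}+q_{i+1}-\nu_{i-1}-\nu_{i+1}.
\end{equation}
It follows that $L\le2\pi x_{\min}$. Because $\sum_r\theta_r=2\pi$ and $x_0=0$,
\begin{equation}\label{decay}
L-\sum_r\theta_rx_r\le-\sum_r\theta_r(x_r-x_{\min})\le-\theta\max_r|x_r| .
\end{equation}

\emph{2. Localization.} Since $Z\propto C^{3/2}e^{\pi C}$, the integrand of \eqref{exact}, including $1/Z$, is at most
\begin{equation}
{\rm poly}(C,s_r)\,\exp\Big[-\frac{\pi(s_{\min}-C)^2}{C}-\sum_r\theta_r\,\frac{s_r^2-s_{\min}^2}{2C}\Big].
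\end{equation}
Let $\Lambda=(\log C)^2$, and let ${\cal D}$ be the domain $|s_0-C|\le\Lambda\sqrt C$, $|x_r|\le\Lambda$. Outside ${\cal D}$, either $|s_{\min}-C|>\frac12\Lambda\sqrt C$, or else $s_{\min}>C/2$ and some $s_r-s_{\min}$ exceeds $\Lambda$. In both cases the exponent is below $-\theta\Lambda/2$ for large $C$. Half of the exponent suffices to make the integral converge, so the contribution from outside ${\cal D}$ is smaller than any power of $\kappa$. This estimate does not involve the real times.

\emph{3. The crossing kernel.} Inside ${\cal D}$, move the contour in \eqref{R} to $\re v=-\frac12$. We measure errors in units of $\frac\pi{s_0}e^{-2\pi s_0-\pi\xi/2-\pi|\nu|/2}$. The new line contributes $\tO(C^{-1})$. Indeed, for $|\im v|<s_0$ the two Gamma functions of large argument have a combined prefactor $\cO(s_0^{-2})$, and beyond this range $\Gamma(v)\Gamma(v-i\nu)$ is exponentially small in $s_0$. For the latter reason the poles at $v=2is_0$ and $v=-2is_0-i\xi$ are also negligible.

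The poles at $0$ and $i\nu$ may collide, so we keep them together. We enclose them by the boundary of the union of two discs of radius $1/\log C$. On this contour \eqref{stirling} gives
\begin{align}
\Gamma(v-2is_0)\Gamma(v+2is_0+i\xi)&=\frac\pi{s_0}\,e^{-2\pi s_0-\pi\xi/2}\,(2C)^{2v+i\xi}\,[1+\tO(\kappa)],\\
|P|/P&=\chi_\Delta(\omega)\chi_\Delta(\omega+\nu)\chi_{\Delta'}(\omega')\chi_{\Delta'}(\omega'+\nu)\,(2C)^{-i\xi-i\nu}\,[1+\tO(\kappa)].
\end{align}
On the same contour $(2C)^{2v}$ is bounded, and the remaining Gamma functions together are $\tO(1)\,e^{-\pi|\nu|/2}$. Taking the two residues yields \eqref{Rlim}, with an error $\tO(\kappa)$ in the above units. The contour representation also shows that $|{\cal R}|\le\tO(1)\,{\rm poly}\cdot e^{-\pi|\nu|/2}$ for all real $\omega,\omega',\nu$.

\emph{4. The other factors.} In ${\cal D}$, up to relative errors $\tO(\kappa)$,
\begin{equation}
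\rho(s_r)=\frac{s_0}{2\pi^2}\,e^{2\pi s_r},\qquad
\gamma_\Delta(s,s')=\Big[\frac{\pi}{s_0\,\Gamma(2\Delta)}\Big]^{1/2}e^{-\frac\pi2(s+s')}\,|\Gamma(\Delta+is-is')| .
\end{equation}
Furthermore $\sum_r\beta_rs_r^2/2C=\pi s_0^2/C+\sum_r\beta_rx_r+\tO(\kappa(1+T))$, and the real part of this remainder is $\tO(\kappa)$. By \eqref{decay}, all these errors integrate to $\tO(\kappa(1+T))$. In the leading term the $s_0$ integral cancels $Z$, and \eqref{decay} lets us extend the other integrals to the real line. We obtain
\begin{align}
\cA_B=\int\sum_{\alpha_i=\pm}\ &\prod_{i\in B}\frac{d\nu_i}{2\pi}\,\Gamma(-i\alpha_i\nu_i)\,e^{(\frac\pi2-\tau_i-i\alpha_i\uL_*)\nu_i}\nonumber\\
\times&\prod_j\frac{d\omega_j}{2\pi}\,e^{(\pi-\ell_j)\omega_j}\,
\frac{\Gamma(\Delta_j+i\alpha_{j-1}p_j)\,\Gamma(\Delta_j+i\alpha_jq_j)}{\Gamma(a_j)\,\chi_{\Delta_j}(\omega_j)^{\alpha_{j-1}+\alpha_j}}+\tO(\kappa(1+T)).\label{freq}
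\end{align}
The sum is over the $\alpha_i$ with $i\in B$. The other $\alpha_i$ may be given any value, because the second line is independent of $\alpha_i$ when $\nu_i=0$.

\emph{5. Selection of signs.} For the same reason the poles at $\nu_i=0$ cancel in the sum. We may therefore shift to $\im\nu_i=\sigma_i/\log C$ and then treat the terms separately. Such shifts do not change the exponential decay \eqref{decay}. On a line $\im\nu_i=\sigma_i\zeta$, the modulus of the integrand acquires the factor
\begin{equation}
\exp\big[-\zeta\,(t_i-\alpha_i\sigma_i\uL_*)\big].
\end{equation}
For $\zeta=1/\log C$ this is bounded for all $t_i\ge0$, and the nearby pole costs only a logarithm. If $\alpha_i=-\sigma_i$, we can increase $\zeta$ to $\frac12$ without meeting a pole. Every term with some $\alpha_i=-\sigma_i$ is therefore $\tO(\kappa)$.

In the remaining term set $n_i=i\sigma_i\nu_i$. The first line of \eqref{freq} becomes $\prod_i\frac{dn_i}{2\pi i}\Gamma(-n_i)h_i^{n_i}$, where
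\begin{equation}\label{h}
h_i=\exp\big[i\sigma_i(\tau_i-\tfrac\pi2)-\uL_*\big].
\end{equation}
The contours can now be placed anywhere in $-\Delta_{\min}<\re n_i<0$.

\emph{6. The integrals over $\omega_j$.} Consider one chord, with adjacent variables $n,n'$ and signs $\sigma,\sigma'$. Put $y=\Delta+i\omega$ and $-c=e^{i(\ell-\pi)}$, so that $|\arg(-c)|<\pi$. Barnes' integral for ${}_2F_1$ gives
\begin{align}
I_{++}&=\int\frac{dy}{2\pi i}\,(-c)^{y-\Delta}\,\frac{\Gamma(a-y)\Gamma(y+n)\Gamma(y+n')}{\Gamma(a)\Gamma(y)}=(-c)^\Delta(a)_n(a)_{n'}\,{}_2F_1(a+n,a+n';a;c),\label{Ipp}\\
I_{+-}&=\int\frac{dy}{2\pi i}\,(-c)^{y-\Delta}\,\frac{\Gamma(y+n)\Gamma(a-y+n')}{\Gamma(a)}=(-c)^{\Delta+n'}(1-c)^{-a-n-n'}(a)_{n+n'} .
\end{align}
The other two cases follow from $\omega\to-\omega$, $\ell\to2\pi-\ell$. We apply Euler's transformation to $I_{++}$, and Gauss' formula for ${}_2F_1$ at unit argument to $I_{+-}$. All four cases then read
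\begin{equation}
I_{\sigma\sigma'}=\big(2\sin\tfrac\ell2\big)^{-a}\,(1-e^{i\sigma\ell})^{-n}\,(1-e^{i\sigma'\ell})^{-n'}\,M(n,n').
\end{equation}
Finally $h_i/[(1-e^{i\sigma_i\ell_i})(1-e^{i\sigma_i\ell_{i+1}})]=g_i$. This establishes \eqref{main}.

\section{The Stretched Chain}
\label{app:stretch}

We derive the statements of section \ref{sec:stretch}. Leaving the integrals \eqref{Ipp} undone, we have
\begin{equation}\label{full}
\cG=\int\prod_{i=1}^{k-1}\frac{dn_i}{2\pi i}\,\Gamma(-n_i)\,h_i^{n_i}\prod_{j=1}^k\frac{dy_j}{2\pi i}\,(1-c_j^{-1})^{a_j}(-c_j)^{y_j}\,
\frac{\Gamma(a_j-y_j)\Gamma(y_j+n_{j-1})\Gamma(y_j+n_j)}{\Gamma(a_j)\Gamma(y_j)} .
\end{equation}
The same formula holds for any subchain. For an end chord, $\Gamma(y_j)$ cancels against the numerator. Extend \eqref{stretch} to $j=1,k$, so that $w_1^\pm=0$ and $w_k^-=-w_k^+=\cO(1)$. Then
\begin{equation}
|h_i|=e^{w_i^++w_{i+1}^-},\qquad |c_j|=e^{w_j^++w_j^-}.
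\end{equation}
On any fixed vertical contours that avoid the poles, \eqref{stirling} and \eqref{decay} apply with $\nu_i=\im n_i$ and $\omega_j=\im y_j$. They bound the integral by a constant times
\begin{equation}\label{size}
\prod_i|h_i|^{\re n_i}\prod_j|c_j|^{\re y_j}.
\end{equation}
The same is true after taking residues in some of the variables, and the exponential decay justifies all the contour shifts below.

\emph{1. Proper subchains factorize.} Move every $n_i$ to $\re n_i=\frac12$. The pole at $n_i=0$ contributes the integral with crossing $i$ removed. Thus $\cG$ is a sum, over the ways of cutting the chain into consecutive blocks, of products of block integrals $\cF_{[i,j]}$ in which all $\re n=\frac12$. A block of one chord gives $1$, and by inclusion and exclusion $\cF_{[1,k]}=\cF$.

In a block with $i<j$, move every $y_l$ to $\re y_l=-\frac12+\epsilon'$, with $\epsilon'=1/(8k\lambda)$. No pole is crossed, and \eqref{size} gives
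\begin{equation}
|\cF_{[i,j]}|\le{\rm const}\cdot\exp\big[-\tfrac12(w_i^-+w_j^+)+\tfrac14w\big].
\end{equation}
Unless $[i,j]=[1,k]$, at least one of $i,j$ is an interior chord, and the bound is $\cO(e^{-w/4})$. Hence $\cG=1+\cF+\cO(e^{-w/4})$, while the integral \eqref{full} for any proper subchain is $1+\cO(e^{-w/4})$.

Deleting pairs from $G_{2k}$ leaves proper subchains that do not cross each other. Appendix \ref{app:limit} applies to this diagram, and \eqref{main} is a product over the subchains. The normalized correlator therefore equals $1$ to the stated accuracy.

\emph{2. The full chain.} Let $\zeta=\Delta_{\min}/2$ and $\epsilon=\min(1,\zeta)/8k$. Start from $\re n_i=-\zeta$, with $\re y_j=\Delta_j$ on the end chords and $\re y_j=\zeta+\epsilon$ on the interior ones. Replace the $n_i$ and the interior $y_j$ by
\begin{equation}
n=n_1,\qquad v_j=y_j+n_{j-1},\qquad v_j'=y_j+n_j\qquad(2\le j\le k-1).
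\end{equation}
This change of variables has unit Jacobian, and $n_i=n+\sum_{j=2}^i(v_j'-v_j)$. The size \eqref{size} becomes
\begin{equation}
{\rm const}\cdot\exp\sum_{j=2}^{k-1}\big(w_j^-\,\re v_j+w_j^+\,\re v_j'\big).
\end{equation}
Move each $v_j$ and $v_j'$ from real part $\epsilon$ to real part $-\epsilon$. During these shifts $-\re n_i$ and the interior $\re y_j$ stay between $\frac12\zeta$ and $\frac32\zeta$. The only poles crossed are therefore those of $\Gamma(v_j)$ and $\Gamma(v_j')$ at the origin. In each resulting term, every one of these variables is either set to zero or integrated along a line of real part $-\epsilon$. Any term that contains such a line is $\cO(e^{-\epsilon w})$.

In the one remaining term, $n_i=n$ for all $i$ and $y_j=-n$ on the interior chords. Each interior chord gives $(-c_j)^{-n}(a_j)_n/\Gamma(-n)$, times $(1-c_j^{-1})^{a_j}=1+\cO(e^{-w})$. These $k-2$ factors cancel all but one of the $k-1$ factors $\Gamma(-n)$. By \eqref{Ipp}, each end chord gives $(1-c_j)^{-n}(a_j)_n$. The term is thus $\Phi_k(z)+\cO(e^{-w})$, with
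\begin{equation}
z=\frac{\prod_ih_i}{(1-c_1)(1-c_k)\prod_{j=2}^{k-1}(-c_j)}
=\frac{\exp\big[i\big(\frac\pi2(k-1)-\bar u_1+\bar u_k\big)-(k-1)\uL_*\big]}{4\sin\frac{\ell_1}2\,\sin\frac{\ell_k}2}.
\end{equation}
Here we used \eqref{h} and $\sum_i\tau_i-\sum_{j=2}^{k-1}\ell_j=u_{2k-1}-u_2$. Together with \eqref{norm}, this establishes \eqref{Phi}.

\end{document}
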